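# The lifetime of the tail process in the stable-regenerative multiple-stable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Wang identified the tail process of the stable-regenerative multiple-stable model. It describes the model on a fixed window after an exceedance of a high level $x$. We determine how long this description stays valid. For every multiplicity $p\ge2$ and every memory parameter, it breaks down at time $x^{\alpha\Lambda+o(1)}$, where $\Lambda$ is an explicit random variable. We also prove a Poisson cluster approximation that is uniform in the window length. Its intensity is given by the volume of a permutohedron. This yields the exact range of the anticlustering condition, exact asymptotics for block maxima, and point-process and stable limit theorems in the subcritical and critical regimes.

## 1. Introduction

### 1.1 The model

Fix an integer $p\ge2$ and $\beta\in(0,1)$. Put $\gamma=1-\beta$ and $\kappa=\min(1,p\gamma)$. Let $\tau\subset\mathbb N_0$ be a renewal process started at $0$, with inter-renewal tail $\bar F(k)\sim C_Fk^{-\beta}$ and
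$$u(k):=\mathbb P(k\in\tau)\sim c_uk^{-\gamma}.$$
The second relation holds under the assumptions of [1], by Doney's theorem [6].

Let $Q=\sum_{d\ge0}\bar F(d)\,\mathbb P(d+\tau\in\cdot)$. This measure on sets $R\subset\mathbb N_0$ is shift invariant, and $Q(k\in R)=1$ [1, §2]. On $\{k\in R\}$, the set $(R-k)\cap\mathbb N_0$ is a copy of $\tau$ independent of the past.

Let $\Pi=\{(y_i,R_i)\}$ be a Poisson process with intensity $\nu\otimes Q$. We allow two choices of $\nu$:

- **(S)** $\nu(dy)=\frac\alpha2|y|^{-\alpha-1}dy$ with $0<\alpha<2$, the model of [1, 2];
- **(P)** $\nu(dy)=\alpha y^{-\alpha-1}1_{\{y>0\}}dy$ with $0<\alpha<1$, the variant used in [3].

Write $z_i=|y_i|^\alpha$. For a finite set $I$ of points, write $y_I=\prod_I y_i$, $z_I=\prod_Iz_i$ and $R_I=\bigcap_IR_i$. The model is
$$X_k=\sum_{|I|=p}y_I\,1\{k\in R_I\},\qquad k\ge0,$$
where the sum is the limit of the sums restricted to $|y_i|>\delta$. The model is *subcritical*, *critical* or *supercritical* according as $p\gamma>1$, $p\gamma=1$ or $p\gamma<1$.

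Let $\eta$ be the intersection of $p$ independent copies of $\tau$. Put $h(j)=\mathbb P(\eta\cap\{1,\dots,j\}=\emptyset)$ and $\mathfrak q=\lim_jh(j)$. Then $\mathfrak q>0$ exactly in the subcritical regime. Throughout,
$$N=x^\alpha,\qquad \mathbb P_x=\mathbb P(\,\cdot\mid|X_0|>x),\qquad [r]=\{0,\dots,r-1\},\qquad M_r=\max_{k\in[r]}|X_k|.$$

### 1.2 Previous results

The main theorem of Bai and Wang [1] says that, for **fixed** $r$, the $\mathbb P_x$-law of $(X_k/|X_0|)_{k\in[r]}$ converges to that of $(1_\eta(k))_{k\in[r]}$ times an independent sign. In the subcritical regime they also prove the anticlustering condition
$$\lim_{\ell\to\infty}\limsup_{x\to\infty}\mathbb P_x\Big(\max_{\ell\le k<r(x)}|X_k|>tx\Big)=0\quad\text{for all }t>0\tag{AC}$$
when $r=o(\log x)$. (The two-sided form of (AC) is equivalent, by reversibility.) They leave point-process convergence open [1, Remark 1.4].

In [2] they prove convergence of random sup-measures in all three regimes, and they compute the extremal index. Partial sums in the supercritical regime are treated by Bai, Owada and Wang [4].

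The strongest later results I know of are those of Bai, Kulik and Wang [3]. They concern model (P) with $p=2$ and $\beta<1/2$. There the authors prove point-process convergence and a stable limit theorem. They also prove
$$\mathbb P(M_r>x)\sim(1-2\beta\rho)\,\mathfrak q\,r\,\mathbb P(X_0>x)\tag{1.1}$$
when $r\to\infty$, $\log r/\log N\to\rho$ and $r\,\mathbb P(X_0>x)\to0$. They deduce that (AC) fails for polynomially long windows.

### 1.3 New results

Let $I_0$ consist of the $p$ points with the largest $z_i$ among those with $0\in R_i$, and put $\eta^*=R_{I_0}$. This set has the law of $\eta$ and is independent of $X_0$. Define the *lifetime of the tail process* by
$$\mathcal T_\epsilon=\inf\{k:\ |X_k/X_0-1_{\eta^*}(k)|>\epsilon\}.$$

For $v\in\mathbb R^p$ and $S\subset\{1,\dots,p\}$, write $v(S)=\sum_{i\in S}v_i$. Let $V$ be uniform on the simplex $\Delta=\{v\ge0:\sum v_i=1\}$, and set
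$$\Lambda(v)=\min_{S:\ |S|\gamma<\kappa}\frac{1-v(S)}{\kappa-|S|\gamma},\qquad D(\rho)=\mathbb P(\Lambda(V)\ge\rho).$$
The minimum includes $S=\emptyset$, so $0<\Lambda(V)\le1/\kappa$ almost surely.

**Theorem 1.** (a) *For every $\epsilon\in(0,\infty)$, under $\mathbb P_x$,*
$$\frac{\log\mathcal T_\epsilon}{\alpha\log x}\Rightarrow\Lambda(V)\qquad(x\to\infty).$$

(b) *For window lengths $r=r(x)$, the following are equivalent:*

1. *$\log r=o(\log x)$;*
2. *the $\mathbb P_x$-law of $X$ can be coupled with $\eta$ so that $\max_{k\in[r]}|X_k/X_0-1_\eta(k)|\to0$ in probability.*

*In the subcritical regime both are also equivalent to* (AC).

So the theorem of [1] holds uniformly on windows of length $x^{o(1)}$, and on no longer ones.

Directly from the definition, for $0\le\rho\le1/\kappa$,
$$D(\rho)=\mathbb P\Big(\sum_i\min(V_i,\gamma\rho)\ge\kappa\rho\Big).$$
This equals $(1-p\gamma\rho)^{p-1}$ if $p\gamma\le1$, and $1-p(\beta\rho)^{p-1}$ if $\beta\le1/2$. In the subcritical regime $\Lambda(V)$ has an atom at $1$, of mass
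$$D(1)=\mathbb P(\max_iV_i\le\gamma)=\sum_{s=0}^p(-1)^s\binom ps(1-s\gamma)_+^{p-1}>0.$$
This mass is the ratio of the extremal index to the candidate extremal index found in [1, 2].

The second theorem describes all large values in an arbitrary window. For $r\ge1$ put $U_0=r$ and
$$U_s=\sum_{k\in[r]}u(k)^s,\qquad c_s=\log\frac{U_{s-1}}{U_s},\qquad A=\log\frac{NU_p}{r},\qquad H=A+c_1-c_p.$$
Let $\mathcal P$ be the permutohedron spanned by all coordinate permutations of
$$a=(A+c_1,\ c_2,\dots,c_p).$$
It lies in the hyperplane $\sum v_i=\log N$. We write $\operatorname{Vol}$ for Lebesgue measure in the first $p-1$ coordinates. Define
$$W=\sum_{j\in[r]}h(j),\qquad \mu=\mu(r,x)=\frac{W\operatorname{Vol}(\mathcal P)}{p!\,N}.$$
Finally, let $\mathsf K_r$ be the law of $(J+\eta)\cap[r]$, where $J$ is independent of $\eta$ and $\mathbb P(J=j)=h(j)/W$ for $j\in[r]$.

**Theorem 2.** *For every $\epsilon\in(0,1)$ there is a constant $C$ with the following property. Let $r\ge1$ and $x$ satisfy $A\ge2$. Then $X$ can be coupled with a Poisson process $\{(\xi_j,K_j)\}$ of intensity $\mu\,\nu|_{\{|\xi|>\epsilon\}}\otimes\mathsf K_r$ so that, outside an event of probability at most*
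$$C\mu\,\frac{\log H}{H},$$
*the sets $K_j$ are disjoint and*
$$\max_{k\in[r]}\Big|\frac{X_k}{x}-\sum_j\xi_j1_{K_j}(k)\Big|\le2\epsilon.$$

**Corollary 3.** (a) *As $A\to\infty$, uniformly in $r$,*
$$\mathbb P(M_r>x)\sim1-e^{-\mu}.$$
*This covers every sequence $(r,x)$ along which $\mathbb P(M_r>x)\to0$.*

(b) *If $x\to\infty$, $W\,\mathbb P(|X_0|>x)\to0$ and $\log r/\log N\to\rho$, then*
$$\frac{\mathbb P(M_r>x)}{W\,\mathbb P(|X_0|>x)}\to D(\rho).$$

In the subcritical regime $W\sim\mathfrak qr$, so (1.1) is the case $p=2$, $\beta<1/2$ of (b).

For the last result define $x_n$, $m_n$ and $G$ as follows.

| Regime | $p!\,(p-1)!\;x_n^\alpha$ | $m_n$ | Law of $G$ |
|---|---|---|---|
| subcritical | $\mathfrak qD(1)\,n(\log n)^{p-1}$ | $1$ | geometric on $\{1,2,\dots\}$, mean $1/\mathfrak q$ |
| critical | $n(\log\log n)^{p-1}/m_n$ | $c_u^p\log n$ | exponential, mean $1$ |

**Corollary 4.** *Let $p\gamma\ge1$. Let $\{(t_j,\xi_j,G_j)\}$ be a Poisson process with intensity $\mathrm{Leb}_{[0,1]}\otimes\nu\otimes\mathcal L(G)$. Then*
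$$\frac1{m_n}\sum_{k\in[n]}\delta_{(k/n,\,X_k/x_n)}\Rightarrow\sum_jG_j\,\delta_{(t_j,\xi_j)}$$
*in the vague topology on $[0,1]\times([-\infty,\infty]\setminus\{0\})$. Moreover, the processes $(m_nx_n)^{-1}\sum_{k<nt}X_k$, $t\in[0,1]$, converge in finite-dimensional distributions to a stable Lévy process with Lévy measure $\mathbb E[G^\alpha]\,\nu$. The limit is symmetric in case (S), and a driftless subordinator in case (P).*

The subcritical point-process limit is the one anticipated in [1, Remark 1.4], now for all $p$.

To my knowledge, Theorems 1 and 2 are new for every $p\ge2$, apart from the partial results on (AC) quoted above. The corollaries are new outside the cases recalled in §1.2 and the classical marginal tail [8].

The general plan of isolating single products and then using a two-moment Poisson approximation comes from [2, 3]. The new ingredients are the permutohedral selection of products and the uniform estimates in Lemmas 5(c) and 8.

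## 2. Preliminaries

Constants $c,C$ may depend on the model and, unless stated otherwise, on $\epsilon$. They never depend on $r$ or $x$. A point $i$ is *present at $k$* if $k\in R_i$. A set $I$ of points is *hitting* if $R_I\cap[r]\ne\emptyset$.

We use the multivariate Mecke formula. It says that the expected sum of a function over ordered tuples of distinct points of $\Pi$ equals the integral, against the product intensity, of its expectation with the tuple added to $\Pi$. We also use the following result.

**Poisson approximation** ([5, Theorem 3.1 and §2.5]). Consider a Poisson process with $\sigma$-finite intensity $\mathbf K$, a symmetric set $\mathcal D$ of $p$-tuples, and a symmetric map $f$ on $\mathcal D$. The state and target spaces are locally compact, second countable and Hausdorff. Let $\mathbf L$ be the intensity of the point process formed by the values of $f$ on the unordered $p$-sets in $\mathcal D$. The total variation distance between this process and a Poisson process of finite intensity $\mathbf M$ is at most
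$$d_{TV}(\mathbf L,\mathbf M)+\frac{2^{p+1}}{p!}\max_{1\le s<p}\int\Big(\int1_{\mathcal D}\,d\mathbf K^{p-s}\Big)^2d\mathbf K^s.\tag{2.1}$$

The assumption on $u$ gives
$$U_s\asymp r^{1-s\gamma}\ \ (s\gamma<1),\qquad U_s\asymp\log(2r)\ \ (s\gamma=1),\qquad U_s\asymp1\ \ (s\gamma>1).\tag{2.2}$$

Let $\eta^{(s)}$ be the intersection of $s$ independent copies of $\tau$. Under $Q^{\otimes s}$, let $B$ denote the intersection of the $s$ sets. Put $W_s=W_s(r)=Q^{\otimes s}(B\cap[r]\ne\emptyset)$ and $W_0=1$.

**Lemma 5.** (a) *For $s\ge1$,*
$$W_s=\sum_{j\in[r]}\mathbb P(\eta^{(s)}\cap\{1,\dots,j\}=\emptyset),\qquad \frac r{U_s}\le W_s\le\frac{2r}{U_s}.$$
*In particular $W_p=W$. On nonempty sets, the $Q^{\otimes p}$-distribution of $B\cap[r]$ is $W\mathsf K_r$.*

(b) *We have $c_1\ge c_2\ge\dots\ge0$.*

(c) *Let $1\le s<p$. For finite $E\subset\mathbb N_0$, let $\phi(E)=Q^{\otimes(p-s)}(R_1\cap\dots\cap R_{p-s}\cap E\neq\emptyset)$. Then*
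$$\int\phi(B\cap[r])^2\,dQ^{\otimes s}\le4W_p^2/W_s.$$

*Proof.* (a) The identity follows by decomposing at the last point of $B\cap[r]$. Decomposing at the first point gives
$$r=\int|B\cap[r]|\,dQ^{\otimes s}\le W_sU_s\le\int|B\cap[2r]|\,dQ^{\otimes s}=2r.$$
Also $Q^{\otimes p}(\min B=j)=W_p(j+1)-W_p(j)=h(j)$. The renewal property now identifies the distribution of $B\cap[r]$.

(b) Cauchy–Schwarz gives $U_s^2\le U_{s-1}U_{s+1}$, and $u\le1$ gives $U_s\le U_{s-1}$.

(c) We use an argument of Khas'minskii type. The function $\phi$ is monotone, subadditive and shift invariant. The increment $d_k=\phi(B\cap[k+1])-\phi(B\cap[k])$ is nonnegative, depends only on $B\cap[k+1]$, and vanishes unless $k\in B$. By subadditivity,
$$\phi(B\cap[r])^2\le2\sum_{k\in[r]}d_k\sum_{k\le l<r}d_l\le2\sum_{k\in[r]}d_k\,\phi\big(B\cap(k+[r])\big).$$
Put $m=\mathbb E\,\phi(\eta^{(s)}\cap[r])$. By the renewal property at $k$, the right side has integral $2mW_p$. Decomposing at the first point of $B$ gives
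$$W_s\,m\le\int\phi(B\cap[2r])\,dQ^{\otimes s}=W_p(2r)\le2W_p(r).$$
These two facts prove (c). ∎

Suppose $A\ge2$. By Lemma 5(b), the vector $a$ is nonincreasing, and $a_1-a_p=H\ge A$. Put
$$g_s=a_1+\dots+a_s=\log(NU_p/U_s),\qquad g_s^\circ=g_s-\tfrac sp\log N.$$
Rado's theorem [7] describes the convex hull of the permutations of a nonincreasing vector:
$$\mathcal P=\Big\{v:\ \sum v_i=\log N,\ \ v(S)\le g_{|S|}\text{ for }1\le|S|<p\Big\}.\tag{2.3}$$
For $v\in\mathbb R^p$, let $v^\circ$ be $v$ with its mean subtracted from each coordinate. The centred polytope is
$$\mathcal P^\circ=\Big\{w:\ \sum w_i=0,\ \ w(S)\le g^\circ_{|S|}\text{ for }1\le|S|<p\Big\}.$$

**Lemma 6.** *If $A\ge2$, then $g_1^\circ\le H$, and $g_s^\circ\ge H/p$ for $1\le s<p$. Moreover,*
$$e^{-A}\le W_se^{-g_s}\le2e^{-A}\quad(1\le s\le p),\qquad\mu\asymp e^{-A}H^{p-1}.\tag{2.4}$$

*Proof.* The first two bounds follow from $g_s^\circ=p^{-1}\sum_{j\le s<i}(a_j-a_i)$. Hence $\mathcal P^\circ$ contains $\{w:\sum w_i=0,\ \max|w_i|\le H/p^2\}$. Each coordinate on $\mathcal P$ lies in $[a_p,a_1]$, an interval of length $H$. So $\operatorname{Vol}(\mathcal P)\asymp H^{p-1}$, and Lemma 5(a) gives (2.4). ∎

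## 3. Reduction to the largest product

Given $L\ge1$, call a point *large* if $z_i>L$, and *small* otherwise. Let $n_k$ be the number of large points present at $k$. Let $e_j(k)$ be the $j$-th elementary symmetric sum of the weights $y_i$ of the small points present at $k$.

**Lemma 7.** *Fix $b,C_0>0$ and suppose $r\le C_0L^b$. There is a random variable $\Xi\ge1$, each of whose moments is bounded uniformly in $r$ and $L$, such that*
$$n_k\le\Xi,\qquad|e_j(k)|\le CL^{j/\alpha}\,\Xi^j\qquad(k\in[r],\ j\le p).$$
*Adding one large point to $\Pi$ increases $\Xi$ by at most $1$.*

*Proof.* The scaled weights $\tilde y_i=y_iL^{-1/\alpha}$ of the points present at $k$ have intensity $\nu/L$. Let $\sigma_k=\sum\tilde y_i$ and $\sigma_k'=\sum\tilde y_i^2$, both summed over the small points present at $k$. Put
$$\Xi=1+\max_{k\in[r]}\max(n_k,|\sigma_k|,\sigma_k').$$

For $\lambda\ge0$ and $|y|\le1$,
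$$\cosh(\lambda y)-1\le y^2e^\lambda,\qquad e^{\lambda y^2}-1\le y^2e^\lambda,\qquad e^{\lambda|y|}-1\le|y|e^\lambda.$$
By the exponential formula for Poisson processes, each of $n_k,\pm\sigma_k,\sigma'_k$ therefore has logarithmic moment generating function at most $Ce^\lambda/L$. For $\sigma_k$ we use the first inequality in case (S) and the third in case (P). Taking $\lambda=\log(eL)$ gives
$$\mathbb P(\Xi>1+t)\le Cr(eL)^{-t}\le Ce^{-t}\qquad(t\ge b).$$

Every power sum of order at least $2$ of the small $\tilde y_i$ is at most $\sigma_k'$ in absolute value. Newton's identities now give the bound on $e_j(k)$. ∎

Let $X_k^{\rm top}$ be the product of the $p$ weights of largest modulus present at $k$. For $r=1$, the dominance of this product goes back to Samorodnitsky and Szulga [8]; see also [1, Lemma 3.1].

**Lemma 8.** *If $A\ge2$, then*
$$\mathbb P\Big(\max_{k\in[r]}|X_k-X_k^{\rm top}|>\epsilon x\Big)\le Ce^{-A}H^{p-2}\le C\mu/H.$$

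*Proof.* **Case 1: $r=1$ or $p\gamma\le1$.** Take $L=e^{c_p}\ge1$. By (2.2), $L\ge cr^{\gamma/2}$, so Lemma 7 applies. Put $\tilde z_i=z_i/L$. Let $Z$ be the largest of the following numbers:

- the number $1$;
- the products $\tilde z_S$, where $S$ is a hitting set of between $1$ and $p-1$ large points;
- the products $\tilde z_{i_1}\cdots\tilde z_{i_{p-1}}\min(\tilde z_{i_p},\tilde z_{i_{p+1}})$, where $i_1,\dots,i_{p+1}$ are distinct large points forming a hitting set.

Expand $X_k=\sum_Sy_S\,e_{p-|S|}(k)$ over the sets $S$ of at most $p$ large points present at $k$. There are at most $C\Xi^p$ terms. If $n_k\ge p$, one term is $X_k^{\rm top}$, and every other $S$ has $\tilde z_S\le Z$. If $n_k<p$, every $S$ has $\tilde z_S\le Z$, and also $|X_k^{\rm top}|^\alpha\le L^pZ$. Since $\alpha<2$, in both cases
$$\max_{k\in[r]}|X_k-X_k^{\rm top}|^\alpha\le CL^p\,\Xi^{4p}Z.\tag{3.1}$$

Let $\zeta_i$ be independent with $\mathbb P(\zeta_i>t)=1/t$ for $t\ge1$. For all $t>0$,
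$$\psi_s(t):=\mathbb P(\zeta_1\cdots\zeta_s>t)\le Ct^{-1}(1+\log_+t)^{s-1}.$$
The variable $\min(\zeta_p,\zeta_{p+1})$ is at least $1$ and has mean $2$. Hence also
$$\psi^*(t):=\mathbb P\big(\zeta_1\cdots\zeta_{p-1}\min(\zeta_p,\zeta_{p+1})>t\big)\le Ct^{-1}(1+\log_+t)^{p-2}.$$

Put $\Xi'=(\Xi+p+1)^{4p}$. A union bound and the Mecke formula give
$$\begin{aligned}\mathbb P(\Xi^{4p}Z>t)&\le\frac{\mathbb E\,\Xi'}t+\sum_{s=1}^{p-1}\frac{W_s}{L^s}\,\mathbb E\,\psi_s(t/\Xi')+\frac{W_{p+1}}{L^{p+1}}\,\mathbb E\,\psi^*(t/\Xi')\\&\le\frac Ct(1+\log_+t)^{p-2}\max_{0\le s\le p+1}\frac{W_s}{L^s}.\end{aligned}$$
By Lemma 5(a) and (b), for every $s\ge0$,
$$\frac{W_s}{L^s}\le2\exp\sum_{j\le s}(c_j-c_p)\le2\exp\sum_{j\le p}(c_j-c_p)=\frac{2r}{U_pL^p}.$$
Now take $t=c\,\epsilon^\alpha N/L^p$, as (3.1) requires. Since $\log(N/L^p)=A+\sum_{j\le p}(c_j-c_p)\le pH$, the claim follows.

**Case 2: $p\gamma>1$.** For $r=1$ we have $A=H=\log N$. Stationarity and Case 1 therefore bound the probability by $CrN^{-1}(\log N)^{p-2}$. Here $r/N=U_pe^{-A}\le Ce^{-A}$.

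Also $c_1\ge\gamma\log r-C$ and $pc_p\le\log r$. Thus $H\ge A+(\gamma-1/p)\log r-C$, and so $\log N\le A+\log r\le CH$. This proves the claim. ∎

## 4. Proof of Theorem 2

Put $\epsilon_1=\epsilon^\alpha$ and $\delta=p(p+1)(\log H)/H$. We may assume that $H\ge1/\epsilon_1$ and $\delta\le1/2$. Indeed, for bounded $H$, (2.4) shows that the claimed bound exceeds $1$ once $C$ is large.

For a $p$-set $I$, let $v=(\log z_i)_{i\in I}$.

- Call $I$ *relevant* if it is hitting and $z_I>\epsilon_1N$.
- Call $I$ *good* if, in addition, $z_I\le HN$ and $v^\circ\in(1-\delta)\mathcal P^\circ$.

**Step 1: an exact intensity.** Under $\nu^{\otimes p}$, the vector $v$ has density $e^{-\sum v_i}$. The map $v\mapsto(v_1^\circ,\dots,v_{p-1}^\circ,\sum v_i)$ has Jacobian $1$. Fix $\lambda>0$ and consider the hitting $p$-sets with $v^\circ\in\lambda\mathcal P^\circ$. By the Mecke formula and Lemma 5(a), their points $(y_I/x,\ R_I\cap[r])$ have intensity exactly
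$$\lambda^{p-1}\mu\ \nu\otimes\mathsf K_r.\tag{4.1}$$

**Step 2: relevant sets are good.** Let
$$\mathcal J=\big[\tfrac1p\log N-pH,\ \tfrac1p\log N+H\big].$$
Suppose a relevant set has all $v_i\le g_1$. Then all its $v_i$ lie in $\mathcal J$, because $g_1\le\frac1p\log N+H$ and $\sum v_i\ge\log N-H$.

Integrating first in one coordinate gives, for $s\ge1$ and $t>0$,
$$\int_{\mathcal J^s}1\{e^{\sum v_i}>t\}\,e^{-\sum v_i}dv\le\frac{CH^{s-1}}t,\qquad\int_{\mathcal J^s}1\{e^{\sum v_i}\le t\}\,e^{\sum v_i}dv\le CH^{s-1}t.\tag{4.2}$$

Let $E_1$ be the event that some hitting point has $z_i>e^{g_1}$. Let $E_2$ be the event that some hitting set $S$, with $1\le|S|<p$ and all $\log z_i\in\mathcal J$, has $z_S>e^{g_{|S|}}$. By (4.2) and (2.4),
$$\mathbb P(E_1\cup E_2)\le C\sum_{s=1}^{p-1}W_se^{-g_s}H^{s-1}\le Ce^{-A}H^{p-2}\le C\mu/H.$$

Outside $E_1\cup E_2$, every nonempty proper subset $S$ of a relevant set satisfies $v(S)\le g_{|S|}$. Hence, by Lemma 6,
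$$v^\circ(S)\le g_{|S|}^\circ+\log(1/\epsilon_1)\le g_{|S|}^\circ+\log H\le(1+\delta)g_{|S|}^\circ.$$
So every relevant set has $v^\circ\in(1+\delta)\mathcal P^\circ$. By (4.1), the expected number of such relevant sets that are not good is at most
$$\frac\mu{\epsilon_1}\big[(1+\delta)^{p-1}-(1-\delta)^{p-1}\big]+\frac\mu H\le C\mu\delta.$$
Thus all relevant sets are good, outside an event of probability at most $C\mu\delta$.

**Step 3: the good sets are nearly Poisson.** Restrict all sets $R_i$ to $[r]$ and discard those that become empty. Apply (2.1) with $\mathcal D$ the set of good tuples, $f(I)=(y_I/x,R_I\cap[r])$, and $\mathbf M$ the intensity in the theorem. By (4.1), $d_{TV}(\mathbf L,\mathbf M)\le C\mu\delta$.

Let $S$ be a subset of a good set, with $1\le s=|S|<p$. Lemma 6 gives
$$v(S)\le(1-\delta)g_s^\circ+\tfrac sp\log N+\log H\le g_s-p\log H.$$
In particular, all $v_i$ of a good set lie in $\mathcal J$.

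Fix the first $s$ points $S$. The inner integral in (2.1) vanishes unless their logarithmic weights lie in $\mathcal J$ and $z_S\le e^{g_s}H^{-p}$. By the first bound in (4.2), it is at most
$$C\,\phi(R_S\cap[r])\,H^{p-s-1}z_S/N.$$
Square this and integrate, using Lemma 5(c) and the second bound in (4.2). By (2.4), the result is at most
$$C\,\frac{W_p^2\,e^{g_s}}{W_sN^2}\,H^{2(p-s-1)+(s-1)-p}\le Ce^{-A}H^{p-4}\le C\mu/H.$$

We can therefore couple $\Pi$ with the Poisson process $\{(\xi_j,K_j)\}$ so that the latter equals the image of the good sets, outside an event of probability at most $C\mu\delta$.

**Step 4: disjointness.** Two independent samples from $\mathsf K_r$ intersect with probability $W_{2p}/W_p^2$. By Lemma 5(a) and (b),
$$\frac{W_{2p}}{W_p^2}\le2\exp\sum_{j=1}^p(c_{p+j}-c_j)\le2e^{c_p-c_1}.$$
So two of the $K_j$ intersect with probability at most
$$C\mu^2e^{c_p-c_1}\le C\mu H^{p-1}e^{-H}\le C\mu/H.$$

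**Step 5: conclusion.** Exclude the exceptional events of Steps 2–4. If $k\in K_j$, exactly one relevant set is present at $k$, so $X_k^{\rm top}=x\xi_j$. If $k$ lies in no $K_j$, then $|X_k^{\rm top}|\le\epsilon x$. Lemma 8 completes the proof. ∎

## 5. Proofs of the corollaries

### Proof of Corollary 3

(a) For $\epsilon<1/3$, Theorem 2 places $\mathbb P(M_r>x)$ between the two numbers
$$1-\exp\{-\mu(1\pm2\epsilon)^{-\alpha}\},$$
up to an error $C\mu(\log H)/H$. Since $H\ge A\to\infty$, this proves the claim along sequences with bounded $\mu$.

If $\mu\to\infty$, fix $t>0$ and increase $x$ until $\mu=t$. Monotonicity gives $\liminf\mathbb P(M_r>x)\ge1-e^{-t}$, and $t$ is arbitrary. Passing to subsequences proves the uniform statement.

Finally, suppose $A\le A_0$ for a large constant $A_0$. Increase $x$ until $A=A_0$. What we have just proved, together with (2.4), bounds $\mathbb P(M_r>x)$ away from $0$. So $\mathbb P(M_r>x)\to0$ forces $A\to\infty$.

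(b) For $r=1$ we have $\mathcal P=(\log N)\Delta$. So (a) gives the known marginal tail
$$\mathbb P(|X_0|>x)\sim\frac{(\log N)^{p-1}}{p!\,(p-1)!\,N}.\tag{5.1}$$
The hypotheses of (b) now imply $A\to\infty$ and $\rho\le1/\kappa$.

By (2.2), $g_s/\log N\to1-\rho(\kappa-s\gamma)_+$. So the vertices of $\mathcal P/\log N$ converge. By Rado's description (2.3), the limiting polytope is $\{v\in\Delta:\Lambda(v)\ge\rho\}$. The volume of a convex hull is continuous in its generating points, so
$$\frac{\operatorname{Vol}(\mathcal P)}{(\log N)^{p-1}}\to\frac{D(\rho)}{(p-1)!}.\tag{5.2}$$
Thus $\mu=(D(\rho)+o(1))\,W\,\mathbb P(|X_0|>x)\to0$, and (a) applies. ∎

### Proof of Corollary 4

Take $r=n$ and $x=x_n$. In the subcritical regime $h(n)\to\mathfrak q$. In the critical regime $h(n)\sim1/(c_u^p\log n)$ [1, §2.1]. In both regimes $h$ is slowly varying, $W\sim nh(n)$, $m_n\asymp U_p$ and $A\to\infty$.

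**The intensity $\mu$ tends to $1$.** In the subcritical regime this follows from (5.2) with $\rho=1$. The proof of (5.2) needed only $A\ge2$ and the convergence of $\log r/\log N$.

In the critical regime $A=o(\log\log n)$. Also $c_j=\gamma\log n+O(1)$ for $j<p$, and $c_p=\gamma\log n-\log\log n+O(1)$. A translate of $\mathcal P/\log\log n$ therefore converges to $-\Delta$. Hence
$$\operatorname{Vol}(\mathcal P)\sim(\log\log n)^{p-1}/(p-1)!,$$
and again $\mu\to1$.

**The shape of a cluster.** Let $K=(J+\eta)\cap[n]$ have law $\mathsf K_n$. By Karamata's theorem, $J/n$ converges to a uniform variable $t_0$.

Stop $\eta$ just before its first increment exceeding $n$. The number of points in this initial run is geometric with parameter $h(n)$. The run has expected length $(W-nh(n))/h(n)=o(n)$. So, with probability tending to $1$, the set $K$ is this run shifted by $J$. Therefore
$$\big(\min K/n,\ \max K/n,\ |K|/m_n\big)\Rightarrow(t_0,t_0,G),\tag{5.3}$$
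with $G$ independent of $t_0$.

**The point process.** A continuous compactly supported test function is uniformly continuous and vanishes on $\{|y|\le\epsilon_0\}$ for some $\epsilon_0>0$. Apply Theorem 2 with $\epsilon<\epsilon_0/4$, use (5.3), and let $\epsilon\downarrow0$. This gives the first assertion.

**Partial sums.** We have
$$\sum_{k<nt}X_k=\sum_Iy_I\,|R_I\cap[0,nt)|.$$
By Steps 2 and 3 of §4 and by (5.3), the contribution of the relevant sets, divided by $m_nx_n$, converges in finite-dimensional distributions to
$$\sum_{j:\,|\xi_j|>\epsilon}G_j\xi_j1\{t_j\le t\}.$$
As $\epsilon\downarrow0$, this converges to the stated Lévy process.

Outside $E_1$, whose probability tends to $0$, the remaining contribution equals the sum $\mathcal R$ over sets with $z_I\le\epsilon_1N$ and all $v_i\le g_1$. Put $\ell=2$ in case (S) and $\ell=1$ in case (P). Then
$$\int|B\cap[n]|^\ell\,dQ^{\otimes p}\le2nU_p^{\ell-1}.$$
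Use the Mecke formula, together with orthogonality of the sign products in case (S). Since $pg_1-\log N\le pH$, we get
$$\begin{aligned}\mathbb E|\mathcal R|^\ell&\le CnU_p^{\ell-1}\int_{-\infty}^{\log(\epsilon_1N)}(pg_1-\sigma)^{p-1}e^{(\ell/\alpha-1)\sigma}\,d\sigma\\&\le CnU_p^{\ell-1}(\epsilon_1N)^{\ell/\alpha-1}\big(H+\log(1/\epsilon_1)\big)^{p-1},\end{aligned}$$
with $C$ independent of $\epsilon$. By (2.4),
$$\limsup_n\mathbb E|\mathcal R/(m_nx_n)|^\ell\le C\epsilon^{\ell-\alpha}.$$
This tends to $0$ with $\epsilon$, which proves the second assertion. ∎

## 6. Proof of Theorem 1

Let $X^{(d)}$ be the process of multiplicity $d$ built from $\Pi$, with $X^{(0)}=1$. By (5.1) for $d\ge2$, and the classical stable tail for $d=1$,
$$\mathbb P(|X_k^{(d)}|^\alpha>t)=t^{-1+o(1)}\qquad(t\to\infty).\tag{6.1}$$

### 6.1 Removing the conditioning

Take $Y_1,\dots,Y_p$ independent with law $\nu|_{\{|y|>1\}}$, and condition their product $Y$ on $|Y|>x$. Let $\tau_1,\dots,\tau_p$ be independent copies of $\tau$. These objects are independent of each other and of $\Pi$.

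Add the points $(Y_i,\tau_i)$ to $\Pi$. Call the resulting configuration $\hat\Pi$, the set of added points $\hat I$, and the resulting process $\hat X$. With $Y_S=\prod_SY_i$, $\tau_S=\bigcap_S\tau_i$ and $\tau_\emptyset=\mathbb N_0$,
$$\hat X_k=\sum_{S\subset\{1,\dots,p\}}Y_S\,1\{k\in\tau_S\}\,X_k^{(p-|S|)}.\tag{6.2}$$

The variables $\log|Y_i|^\alpha$ are standard exponentials conditioned on their sum exceeding $\log N$. Hence
$$\log|Y_i|^\alpha=V_i(\log N+E_N),$$
where $V$ is uniform on $\Delta$, the overshoot $E_N>0$ is independent of $V$, and $E_N$ converges in law to a standard exponential. In particular $\min|Y_i|\to\infty$ in probability. By (6.2), $\hat X_0/Y\to1$ in probability.

It follows that the event $\mathcal G$ that $\hat I$ consists of the $p$ largest points present at $0$, and that $|\hat X_0|>x$, has probability tending to $1$. For any measurable set $\mathcal B$, the Mecke formula gives
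$$\mathbb P\big((\Pi,I_0)\in\mathcal B,\ |X_0|>x\big)\ge\frac{\psi_p(N)}{p!}\,\mathbb P\big(\{(\hat\Pi,\hat I)\in\mathcal B\}\cap\mathcal G\big).$$
By (5.1), $\psi_p(N)/p!\sim\mathbb P(|X_0|>x)$. Since $\mathcal B$ is arbitrary, the total variation distance between the $\mathbb P_x$-law of $(\Pi,I_0)$ and the law of $(\hat\Pi,\hat I)$ tends to $0$. In case (S), this also recovers the symmetric limiting sign of $X_0$.

Now condition on $V$, $E_N$ and the signs of the $Y_i$. Rename $Ne^{E_N}$ as $N$, which changes $\log N$ by a tight amount. Part (a) then follows from the next proposition by dominated convergence.

**Proposition 9.** *Fix $v$ in the relative interior of $\Delta$. Let the $Y_i$ be deterministic with $|Y_i|^\alpha=N^{v_i}$. Put $\eta=\bigcap_i\tau_i$ and $r=\lceil N^\rho\rceil$. As $N\to\infty$, in probability:*

1. *if $0<\rho<\Lambda(v)$, then $\max_{k\in[r]}|\hat X_k/Y-1_\eta(k)|\to0$;*
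2. *if $\rho>\Lambda(v)$, then $\max_{k\in[r]}|\hat X_k/Y|\to\infty$.*

### 6.2 Proof of Proposition 9(1)

By (6.2), it suffices to show the following for each proper subset $S$, with $s=|S|$ and $d=p-s$:
$$\max_{k\in\tau_S\cap[r]}|X_k^{(d)}|^\alpha=o_{\mathbb P}\big(N^{1-v(S)}\big).\tag{6.3}$$

Suppose $p\gamma\ge1$. Then $1-v(S)>\rho(1-s\gamma)_+$, while
$$\mathbb E|\tau_S\cap[r]|=U_s=N^{\rho(1-s\gamma)_++o(1)}.$$
Since $\tau_S$ is independent of $\Pi$, a union bound and (6.1) give (6.3).

Suppose $p\gamma<1$. Then $\Lambda(v)=\min_iv_i/\gamma$. Take $L=N^\omega$ with $\rho\gamma<\omega<\min_iv_i$. A hitting point with $z_i>L$ exists with probability at most $W_1/L\to0$. If there is none, Lemma 7 gives
$$\max_{k\in[r]}|X_k^{(d)}|^\alpha\le CL^d\,\Xi^{d\alpha}.$$
Since $d\omega<1-v(S)$, this gives (6.3). ∎

### 6.3 Proof of Proposition 9(2)

The idea is that some of the added points combine with new points of $\Pi$ to form a much larger product.

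Choose $S$ with $s=|S|$, $s\gamma<\kappa$ and $1-v(S)<\rho(\kappa-s\gamma)$. Put $d=p-s\ge1$ and $b=1-s\gamma>0$. Then $\kappa-s\gamma=\min(b,d\gamma)$. So we can choose $\omega$ with
$$0<\omega<\min(\gamma,b/d),\qquad v(S)+\rho d\omega>1.\tag{6.4}$$

**The available times.** Let
$$\mathcal A=(\tau_S\cap[r])\setminus\bigcup_{i\notin S}\tau_i.$$
Fix $0<\delta<\min(b,\gamma)$. We claim that, with probability tending to $1$,
$$|\mathcal A|\ge r^{b-\delta},\qquad\sum_{k,l\in\mathcal A}u(|k-l|)^j\le r^{b+(b-j\gamma)_++\delta}\quad(1\le j\le d).\tag{6.5}$$

The double sum has expectation at most $2U_sU_{s+j}$. So the second bound follows from (2.2) and Markov's inequality.

For the first bound, suppose $s\ge1$. If $|\tau_S\cap[r]|\le m$, then the first $m$ increments of $\tau_S$, each truncated at $r$, sum to at least $r$. By Lemma 5(a), each truncated increment has mean $W_s$. Hence
$$\mathbb P(|\tau_S\cap[r]|\le m)\le mW_s/r\le2m/U_s.$$
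Thus $|\tau_S\cap[r]|\ge2r^{b-\delta}$ with probability tending to $1$. For $s=0$ this is trivial. The expected number of times removed in forming $\mathcal A$ is at most $dU_{s+1}=o(r^{b-\delta})$. This proves (6.5).

From now on, condition on $\tau_1,\dots,\tau_p$ satisfying (6.5).

**New products exist.** A *configuration* consists of a time $k\in\mathcal A$ and an ordered $d$-tuple of distinct points of $\Pi$, all present at $k$ and all with $z_i>r^\omega$. Let $\mathcal Z$ be the number of configurations, and put $\lambda=r^{-\omega}$. The Mecke formula gives $\mathbb E\mathcal Z=|\mathcal A|\lambda^d$ and
$$\mathbb E\mathcal Z^2=\sum_{k,l\in\mathcal A}\ \sum_{j=0}^d\binom dj^2j!\,\lambda^{2d-j}u(|k-l|)^j.$$
By (6.5),
$$\frac{\operatorname{Var}\mathcal Z}{(\mathbb E\mathcal Z)^2}\le C\sum_{j=1}^dr^{\,j\omega-\min(b,\,j\gamma)+3\delta}.$$
By (6.4), this tends to $0$ if $\delta$ is small. So $\mathcal Z/\mathbb E\mathcal Z\to1$ in probability.

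**They are not cancelled.** A configuration determines $p$ weights: the $Y_i$ with $i\in S$, and its own $d$ weights. Call it *spoiled* if $|\hat X_k|$ is less than half the modulus of their product. Each of the $p$ weights has modulus at least
$$w:=\min\big(r^\omega,N^{\min_i v_i}\big)^{1/\alpha}\to\infty.$$

Apply the Mecke formula again, and expand $\hat X_k$ as in (6.2). The added points present at $k\in\mathcal A$ are exactly those in $S$. So the expected number of spoiled configurations is at most
$$\mathbb E\mathcal Z\cdot\mathbb P\Big(\sum_{j=1}^p\binom pjw^{-j}|X_0^{(j)}|>\tfrac12\Big)=o(\mathbb E\mathcal Z).$$

With probability tending to $1$, therefore, some configuration is not spoiled. At its time $k$,
$$|\hat X_k/Y|^\alpha\ge2^{-\alpha}N^{v(S)+\rho d\omega-1},$$
and this tends to infinity by (6.4). This proves Proposition 9, and with it Theorem 1(a). ∎

### 6.4 Proof of Theorem 1(b)

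Suppose $\log r=o(\log x)$. Since $\Lambda(V)>0$ almost surely, (a) gives $\mathbb P_x(\mathcal T_\epsilon\ge r)\to1$ for every $\epsilon$. So $\eta^*$ provides the coupling.

On $\{\mathcal T_\epsilon\ge r\}$ we have $|X_k|\le\epsilon|X_0|$ for all $k\in[r]\setminus\eta^*$. By (5.1), the $\limsup$ in (AC) is therefore at most
$$\mathbb P(\eta\cap[\ell,\infty)\ne\emptyset)+(\epsilon/t)^\alpha.$$
In the subcritical regime $\eta$ is finite almost surely, so (AC) follows.

Conversely, suppose that $r\ge N^\rho$ along a subsequence, for some $\rho>0$. Because $p\ge2$, we have $\gamma<\kappa$, so $\Lambda(v)\le(1-v_1)/(\kappa-\gamma)$. Hence $\mathbb P(0<\Lambda(V)<\rho)>0$. By (a), along this subsequence and for every fixed $\ell$,
$$\liminf\mathbb P_x(\ell\le\mathcal T_3<r)\ge\mathbb P(0<\Lambda(V)<\rho)>0.$$
At $k=\mathcal T_3$ we have $|X_k|>2|X_0|$. This rules out (AC). It also rules out any coupling that approximates $X_k/X_0$ uniformly on $[r]$ by a $\{0,1\}$-valued sequence. ∎
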